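# Modica's gradient bound for anisotropic equations by two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cozzi, Farina and Valdinoci on the pointwise gradient bound, and its equality case, for singular, degenerate, anisotropic equations. Two first-order identities for the anisotropic normal field replace the usual third-order computation. The bound then follows from two integrations by parts, with no maximum principle, barrier or limit of translates. The same identities give one-dimensional symmetry in the equality case. The proof needs one derivative less on each of the data.

## 1. The theorem

Let $n\ge2$. Throughout we assume:

- $B\in C^1([0,\infty))\cap C^2((0,\infty))$, with $B(0)=B'(0)=0$ and $B''>0$ on $(0,\infty)$.
- $H:\mathbb R^n\to\mathbb R$ is positively $1$-homogeneous, and is positive and $C^2$ away from $0$. It need not be even.
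- The Hessian of $\Phi=B\circ H$ is positive definite at every $\xi\neq0$.
- $F\in C^1(\mathbb R)$.

Then $\Phi\in C^1(\mathbb R^n)$ and $\nabla\Phi(0)=0$. We consider bounded weak solutions of

$$
\operatorname{div}\big(\nabla\Phi(\nabla u)\big)+F'(u)=0\qquad\text{in }\mathbb R^n. \tag{1}
$$

Put

$$
b(t)=tB'(t)-B(t),\qquad c_u=\max_{[\inf u,\,\sup u]}F,\qquad P=b\big(H(\nabla u)\big)+F(u)-c_u .
$$

Note that $b(0)=0$ and $b'(t)=tB''(t)>0$ for $t>0$.

**Theorem.** *Let $u\in C^1(\mathbb R^n)$ be a weak solution of (1), with $u$ and $\nabla u$ bounded.*

*(a) $P\le0$ in $\mathbb R^n$.*

*(b) If $P(x_0)=0$ and $\nabla u(x_0)\ne0$, then $P\equiv0$ on the connected component $U$ of $\{\nabla u\neq0\}$ containing $x_0$.*

*(c) In that case there are a unit vector $\omega$, an open interval $I$ (possibly unbounded) and a strictly increasing function $u_0$ on $I$ such that $U=\{x:\omega\cdot x\in I\}$ and $u(x)=u_0(\omega\cdot x)$ in $U$.*

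Cozzi, Farina and Valdinoci [CFV] assume in addition that $B$ and $H$ are $C^{3,\beta}_{\rm loc}$ away from the origin and that $F\in C^{2,\beta}_{\rm loc}$. They treat weak solutions in two cases:

**(i)** $u\in L^\infty(\mathbb R^n)\cap W^{1,p}_{\rm loc}(\mathbb R^n)$ with $p>1$, and for some $\kappa\in[0,1)$ and $\gamma,\Gamma>0$,

$$
D^2\Phi(\xi)\ge\gamma(\kappa+|\xi|)^{p-2}\,\mathrm{Id},\qquad \sum_{i,j}|\Phi_{ij}(\xi)|\le\Gamma(\kappa+|\xi|)^{p-2}\qquad(\xi\ne0).
$$

**(ii)** $u\in W^{1,\infty}(\mathbb R^n)$, $\Phi\in C^{3,\beta}_{\rm loc}(\mathbb R^n)$, and $D^2\Phi$ is uniformly positive definite on bounded sets.

In both cases classical regularity gives $u\in C^1$ with bounded gradient (Section 4). So parts (a) and (b) contain their main result, [CFV, Theorem 1.1], in full. Part (c) contains their symmetry result, [CFV, Theorem 1.2].

## 2. Previous proofs and what is new

The bound is due to Modica [M] for the Laplacian. Caffarelli, Garofalo and Segala [CGS] extended it to isotropic quasilinear equations and treated the equality case. Farina and Valdinoci [FV] treated anisotropic $H$ with $B(t)=t^2/2$, and [CFV] proved the general statement. I know of two methods of proof.

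**The $P$-function method** is used in all these papers and in later extensions such as [CDFGV]. One shows that $u$ is $C^3$ off its critical set, differentiates the equation, and derives an elliptic inequality with a drift term for $P$. In [CFV, Proposition 4.1] this is a computation of several pages involving $D^3u$, $B'''$, $D^3H$ and $F''$. One then takes a limit of translates of $u$ for which $\sup P$ is attained, and applies the strong maximum principle to that limit.

**The two-point method** of Andrews and Xiong [AX] gives bounds of Modica type, including Finsler versions, without differentiating the equation. It constructs a one-dimensional barrier, perturbs it to make it strict, and applies a maximum principle in doubled variables. Noncompact spaces require a further argument using translation invariance. I know of no proof of (b) by this method.

The present proof has two new ingredients.

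1. **A first-order formula for $\nabla P$.** With $N=\nabla H(\nabla u)$ and an explicit positive definite matrix $M$,
$$M\nabla P=(DN)N-(\operatorname{div}N)N.$$
The divergence of the right side contains only first derivatives of $N$. Hence $e^{kP}$ is a subsolution of a divergence-form equation with no lower-order terms. This replaces the long computation and serves for all of (a), (b) and (c).

2. **An energy argument for (a).** A truncation of $e^{kP}$ satisfies a Caccioppoli inequality. Because $u$ is bounded, it also satisfies a Poincaré inequality on the whole space. Together these force it to vanish. This replaces the compactness argument and the maximum principle.

Schauder theory is not needed, and $D^3u$, $B'''$, $D^3H$ and $F''$ need not exist. Apart from classical regularity, the only result we quote is the linear strong maximum principle, used in (b).

The individual tools are classical. Identity (5) below is the divergence structure of the second elementary symmetric function of a Jacobian matrix, which Cianchi and Salani [CS] used for anisotropic overdetermined problems. The sign of the trace in (6) is also used in [FV, CFV]. The exponential weight is a standard device from decay estimates, as in Agmon [A].

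## 3. Proof of the theorem

### Notation

Let $h=H(\nabla u)$. On the open set $\Omega=\{\nabla u\ne0\}$ write $B'=B'(h)$, $B''=B''(h)$ and

$$
N=\nabla H(\nabla u),\qquad S=D^2H(\nabla u),\qquad
M=\frac{D^2\Phi(\nabla u)}{hB'B''}=\frac{N\otimes N}{hB'}+\frac{S}{hB''}.
$$

The matrix $M$ is positive definite and is a continuous function of $\nabla u\neq0$. By homogeneity of $H$, the field $N$ is bounded and

$$
N\cdot\nabla u=h,\qquad S\,\nabla u=0. \tag{2}
$$

Any vector can be written as $\eta=\tau+s\nabla u$ with $\tau\cdot N=0$, and then $S\eta\cdot\eta=hB''\,M\tau\cdot\tau$. So $S\ge0$ and $\ker S=\mathbb R\nabla u$.

The usual difference quotient argument gives $u\in W^{2,2}_{\rm loc}(\Omega)$; it is recalled in Section 4. Thus every $C^1$ function of $(u,\nabla u)$ is continuous and $W^{1,2}_{\rm loc}$ in $\Omega$, and the chain rule holds almost everywhere. In particular, with $(DN)_{ij}=\partial_jN_i$,

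$$
\nabla h=D^2u\,N,\qquad DN=S\,D^2u .
$$

### Step 1. $e^{kP}$ is a subsolution

Almost everywhere in $\Omega$, the definition of $P$ and equation (1) give

$$
\nabla P=hB''\,\nabla h+F'(u)\nabla u,\qquad\quad B'\operatorname{div}N+B''\,N\cdot\nabla h+F'(u)=0 .
$$

Multiply the first formula by $N$ and by $S$. Using (2), the second formula, and $S\nabla h=(DN)N$, we obtain

$$
N\cdot\nabla P=-hB'\operatorname{div}N,\qquad\quad S\,\nabla P=hB''\,(DN)N. \tag{3}
$$

By the definition of $M$, and since $S\ge0$,

$$
M\nabla P=(DN)N-(\operatorname{div}N)N,\qquad\quad M\nabla P\cdot\nabla P\ge hB'(\operatorname{div}N)^2. \tag{4}
$$

Every smooth vector field $V$ satisfies

$$
\operatorname{div}\big((DV)V-(\operatorname{div}V)V\big)
=\sum_{i,j}\partial_i\big(V_j\partial_jV_i-V_i\partial_jV_j\big)
=\operatorname{tr}\big((DV)^2\big)-(\operatorname{div}V)^2, \tag{5}
$$

because the second derivatives cancel. By mollification, (5) holds in distributions for $V\in W^{1,2}_{\rm loc}$. Taking $V=N$ gives

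$$
\operatorname{div}(M\nabla P)=R-(\operatorname{div}N)^2,\qquad R:=\operatorname{tr}\big((S\,D^2u)^2\big)=\big|S^{1/2}D^2u\,S^{1/2}\big|^2\ge0, \tag{6}
$$

where $|\cdot|$ is the Frobenius norm.

Here $M\nabla P\in L^2_{\rm loc}$ and the right side is in $L^1_{\rm loc}$. So (6) may be tested with bounded $W^{1,2}$ functions of compact support in $\Omega$, in particular with $e^{kP}\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Together with (4), this gives for every $k>0$, in the weak sense,

$$
\operatorname{div}\big(M\nabla e^{kP}\big)=ke^{kP}\Big[R-(\operatorname{div}N)^2+k\,M\nabla P\cdot\nabla P\Big]\ge0
\qquad\text{in }\Omega_k:=\{khB'(h)>1\}. \tag{7}
$$

The sets $\Omega_k$ are open and their union is $\Omega$. On $\Omega_k$ the gradient stays in a compact subset of $\mathbb R^n\setminus\{0\}$. Hence on $\Omega_k$ the function $h$ has a positive lower bound, and $M$ is bounded and uniformly elliptic.

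### Step 2. Proof of (a)

Fix $k>0$ and set

$$
w=\big(e^{kP}-e\big)_+ .
$$

On the closed set $\{P\ge1/k\}$ we have $b(h)\ge1/k$, because $F(u)\le c_u$. There $h>0$ and $hB'(h)>b(h)\ge 1/k$. So the support of $w$ lies in $\Omega_k$, and $w\in W^{1,2}_{\rm loc}(\mathbb R^n)\cap L^\infty(\mathbb R^n)$.

Let $\zeta\ge0$ be Lipschitz with compact support in $\mathbb R^n$. We write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm and $C$ for constants independent of $\zeta$.

*First integration by parts.* Testing (7) with $w\zeta^2$ gives

$$
\int\zeta^2\,M\nabla w\cdot\nabla w\le-2\int w\zeta\,M\nabla w\cdot\nabla\zeta .
$$

By uniform ellipticity and the Cauchy–Schwarz inequality,

$$
\|\zeta\nabla w\|\le C\|w\nabla\zeta\|. \tag{8}
$$

*Second integration by parts.* On $\{w>0\}$ we have $1/(hB')<k$, so (3) gives

$$
w\,|\operatorname{div}N|\le ke^{kP}|N\cdot\nabla P|=|N\cdot\nabla w| .
$$

Since $h=N\cdot\nabla u$, and $u$ and $N$ are bounded,

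$$
\int h\,w^2\zeta^2=-\int u\,\operatorname{div}\big(w^2\zeta^2N\big)\le C\int w\zeta\,\big(\zeta|\nabla w|+w|\nabla\zeta|\big).
$$

The lower bound on $h$, the Cauchy–Schwarz inequality and (8) now give

$$
\|w\zeta\|\le C\|w\nabla\zeta\| .
$$

Take $\zeta=(e^{-\varepsilon|x|}-s)_+$ and let $s\downarrow0$. Then

$$
\big\|we^{-\varepsilon|x|}\big\|\le C\varepsilon\,\big\|we^{-\varepsilon|x|}\big\| .
$$

The norm is finite because $w$ is bounded. Choosing $0<\varepsilon<1/C$ shows that $w\equiv0$, that is, $P\le1/k$. Since $k$ is arbitrary, $P\le0$. ∎

### Step 3. Proof of (b)

We use the strong maximum principle [GT, Theorem 8.19] in the following form. *If $M$ is bounded, measurable and uniformly elliptic in a ball, then a continuous $W^{1,2}$ weak solution of $\operatorname{div}(M\nabla v)\ge0$ that attains its maximum inside the ball is constant.*

Suppose $x\in U$ and $P(x)=0$. Choose $k$ and a ball centred at $x$ with closure in $\Omega_k$. By (7) and (a), $e^{kP}$ is a subsolution in this ball with a maximum at $x$. So $P\equiv0$ in the ball. Thus $U\cap\{P=0\}$ is nonempty, open and closed in $U$, and therefore equals $U$. ∎

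### Step 4. Proof of (c)

Since $P\equiv0$ in $U$, (3) gives $\operatorname{div}N=0$ and $(DN)N=0$ almost everywhere in $U$. Then (6) gives $R=0$, so $(DN)S=S\,D^2u\,S=0$. Hence $(DN)M=0$, and therefore $S\,D^2u=DN=0$.

As $\ker S=\mathbb R\nabla u$, each $\partial_j\nabla u$ is parallel to $\nabla u$. So $\nabla u/|\nabla u|$ has zero weak derivative, and equals a constant $\omega$ in $U$.

Fix $x\in U$, and let

$$
\Pi=x+\omega^\perp,\qquad Z=\{y\in\Pi\cap U:\ u(y)=u(x)\}.
$$

The set $Z$ is open in $\Pi$, since $\nabla u$ is parallel to $\omega$ in $U$. On $Z$ the quantity $b\big(|\nabla u|H(\omega)\big)=c_u-F(u)$ is constant, so $|\nabla u|$ is a positive constant there. Limit points of $Z$ therefore lie in $\Omega$, hence in $U$, hence in $Z$. Thus $Z=\Pi$.

So $U$ is a union of hyperplanes orthogonal to $\omega$, and $u$ is constant on each of them. This proves (c), with $I=\{\omega\cdot x:x\in U\}$ and $u_0'(\omega\cdot x)=|\nabla u(x)|>0$. ∎

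**Remark.** Suppose $P\equiv0$ in $\mathbb R^n$. Then (c) applies to every component of $\Omega$. Disjoint hyperplanes are parallel, so $\nabla u$ is everywhere a multiple of one vector $\omega$. Hence $u$ depends only on $\omega\cdot x$ in all of $\mathbb R^n$. This recovers [CFV, Theorem 1.4].

## 4. The standard regularity facts

This section records the classical facts used above. None of them involves $P$.

**Second derivatives in $\Omega$.** Work in a ball on which $\nabla u$ takes values in a compact convex set $K$, where $D^2\Phi$ is continuous and positive definite on $K$. If $u\in C^1$, every point of $\Omega$ is the centre of such a ball.

For small $t\neq0$, let $v_t(x)=\big(u(x+te_i)-u(x)\big)/t$. Subtracting (1) from its translate shows that, in a smaller ball,

$$
\operatorname{div}(A_t\nabla v_t)=-\partial_if_t, \tag{9}
$$

where

$$
A_t(x)=\int_0^1D^2\Phi\big((1-s)\nabla u(x)+s\nabla u(x+te_i)\big)\,ds,\qquad f_t(x)=\int_0^1F'\big(u(x+ste_i)\big)\,ds .
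$$

Uniformly in $t$, the functions $v_t$ and $f_t$ are bounded, and $A_t$ is bounded and elliptic. Testing (9) with $\zeta^2v_t$, for a cutoff $\zeta$, bounds $\nabla v_t$ locally in $L^2$ independently of $t$. Hence $u\in W^{2,2}_{\rm loc}(\Omega)$.

**Case (i) is covered by the theorem.** Tolksdorf's theorem [T, Theorem 1] gives the following under the two inequalities in (i). *A bounded $W^{1,p}$ weak solution of $\operatorname{div}(\nabla\Phi(\nabla u))=f\in L^\infty$ in a unit ball is $C^{1,\alpha}$ in the concentric ball of radius $1/4$. Its gradient there is bounded in terms of $n$, the structure constants, $\|u\|_\infty$ and $\|f\|_\infty$.*

Apply this with $f=-F'(u)$ on every unit ball. It follows that $u\in C^1(\mathbb R^n)$ and that $\nabla u$ is bounded.

**Case (ii) is covered by the theorem.** Here $\nabla u$ is bounded by assumption. Equation (9) holds in all of $\mathbb R^n$, with $K$ the closed ball of radius $\|\nabla u\|_\infty$ about the origin.

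The De Giorgi–Nash theorem [GT, Theorem 8.24] gives the following. *A bounded weak solution of $\operatorname{div}(A\nabla v)=\operatorname{div}g$, with $g$ bounded and $A$ bounded and uniformly elliptic, satisfies interior Hölder estimates depending only on these bounds, on $n$ and on the domains.*

So the $v_t$ are locally equicontinuous. Letting $t\to0$ gives $u\in C^1(\mathbb R^n)$.
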